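\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\PlH}{\text{\rm Pl-Holant}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{\bf A Classification of Irreducible Planar Holant Problems on Odd Domain Sizes, and a Star--Triangle Theorem on All Domain Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study planar Holant problems whose signatures have complex algebraic values and arbitrary arity, and are closed under conjugate reflection. We classify the irreducible problems on every odd domain size. Such a problem is \#P-hard if some planar gadget has two nonzero eigenvalues whose ratio is not a root of unity. Otherwise it is low for PP, and so is not \#P-hard unless the counting hierarchy collapses. This covers planar \#CSP with a transitive symmetry. On every domain size, and without irreducibility, we prove that a problem is \#P-hard unless all its balanced ternary gadgets satisfy a star--triangle relation. For a single balanced ternary tensor this gives an explicit dichotomy between polynomial time and \#P-hardness. The proofs rest on the Lie algebra of invertible gadgets, and on an identity which holds in every problem that is not \#P-hard.
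\end{abstract}

\section{Introduction}

Valiant's holographic algorithms \cite{Val08} solve planar counting problems by changing basis and then counting perfect matchings. They succeed on problems whose close relatives are \#P-hard, and one would like to know how far the phenomenon extends. Cai and Fu \cite{CF13} put forward the thesis that, for a wide class of problems with local constraints, matchgates account for everything gained from planarity. They noted that this would tell us which models of statistical physics are exactly solvable \cite{Bax}, and that little could be proved beyond the Boolean domain.

The thesis has two sides. One is to understand matchgates on larger domains. The basis collapse theorem of Cai and Lu \cite{CL} was extended to domain sizes 3 and 4 in \cite{CF13}, and to all domain sizes, under a full rank hypothesis, by Chen \cite{Chen} and Xia \cite{Xia}. The other side is to prove that the remaining problems are hard. Here we are given no matchgate and no Matchgate Identity. All structure has to be derived from the assumption that the problem is not \#P-hard.

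On the Boolean domain this has been done for \#CSP \cite{CF22} and for Holant problems with symmetric signatures \cite{CFGW}, where one further planar algorithm appears. On larger domains the planar classifications concern graph homomorphisms, which have a single symmetric binary constraint. Cai and Maran \cite{CM} treated real weights on domain size 3. Cai, Maran and Young \cite{CMY} treated nonnegative weights on any domain when gadgets can tell the domain elements apart, and showed that quantum automorphisms obstruct this method. Liu and Meng \cite{LM}, and independently Cai and Tang \cite{CT}, then settled all nonnegative weights.

Without planarity, Zhou \cite{Zhou} has given a Holant dichotomy on every finite domain. That proof permutes wires, and it derives hardness from any infinitesimal interaction between two wires. In the plane such an interaction need not be hard, as matchgates show. Moreover, Whistler \cite{Whi} proved that planar tractability is undecidable in general, unless ${\rm FP}=\#{\rm P}$.

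In this paper we treat signatures of arbitrary arity with complex algebraic values. We assume that the signature set contains the conjugate mirror image of each of its members. This is automatic for real symmetric signatures.

Our first result, Theorem~\ref{odd}, concerns \emph{irreducible} sets, for which gadgets and interpolation cannot confine an edge to a proper subspace. These are the sets on which no induction on the domain size can start. They include, after a simple encoding, all planar \#CSP with a transitive group of symmetries. On every odd domain size, such a problem is \#P-hard as soon as one planar gadget has two nonzero eigenvalues whose ratio is not a root of unity. If there is no such gadget, the problem is low for PP. So, unless the counting hierarchy collapses, this criterion is exact.

Our second result, Theorem~\ref{star}, holds on every domain size and needs no irreducibility. Divide the dangling edges of a gadget into three arcs, and suppose that the resulting ternary tensor is semistable. Then either the problem is \#P-hard, or the normal form of this tensor is a triangle of wires with a spin in the central face. Thus a star--triangle relation, the classical tool for solving lattice models, is \emph{necessary} for escaping \#P-hardness. For networks made of one tensor in normal form and its mirror image it is also sufficient, and we get a polynomial time algorithm (Theorem~\ref{ternary}).

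These results fall short of the whole thesis in two ways. The easy side of Theorem~\ref{odd} is shown to be low for PP, and we do not know whether it is in FP. For general sets that are reducible or have even domain size, we prove only the hardness side.

The main step is Theorem~\ref{three}. From a gadget with a spectral gap we build a grading, and we think of positive degree as the presence of a particle. The invertible gadgets form a group with a Lie algebra. Gadgets cannot be added, but elements of a Lie algebra can. If one element creates particles on three sites at once, we move these particles and add the results, and so obtain every ternary Boolean signature tensored with one unknown tensor. Reflection shows that the unknown tensor contributes a nonzero factor. Hence, in a problem that is not hard, particles are created on at most two sites at a time. This gives the identity of Lemma~\ref{identity}, which takes the place of the Matchgate Identities.

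Several ingredients come from earlier work. Spectral interpolation is standard. Matrix logarithms are used in \cite{LM}. Algebraic groups of gadgets and Kempf--Ness normal forms are used in \cite{Zhou}, whose matched decompositions are the nonplanar counterpart of our triangles. Sums of triangles were studied as quantum states in \cite{ZSSMZ}. Tensor products over a subalgebra come from the theory of planar algebras \cite{Jones}, and storing a bit in the position of a particle is familiar from quantum computation \cite{CGW}.

Section 2 fixes the notation and the reductions. Section 3 constructs the gradings. Section 4 proves the hardness theorem and the identity. Section 5 derives the classification on odd domain sizes and the star--triangle theorem. The appendix applies the results to a problem about Latin squares.

\section{Background and Notations}

\subsection{Background}

Let $V=\C^q$. A signature of arity $n$ is a vector $f\in V^{\otimes n}$ with algebraic entries. A \emph{signature grid} $\Omega$ over a set $\F$ is a plane multigraph with a signature from $\F$ at each vertex, whose arguments are the incident edges in counterclockwise order. Its value $Z(\Omega)$ is the sum, over all labelings of the edges by $[q]$, of the product of the signature values. $\PlH(\F)$ is the problem of computing $Z(\Omega)$. Reductions are polynomial time Turing reductions.

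The \emph{reflection} of $f$ is
\[
f^\dagger(x_1,\ldots,x_n)=\overline{f(x_n,\ldots,x_1)}.
\]
Throughout the paper, \emph{$\F$ is finite and closed under reflection.}

A \emph{gadget} is a grid with dangling edges in the outer face. It may be disconnected and may contain bare wires. Dividing its dangling edges into two arcs gives a \emph{matrix form} $M$ of its signature, with rows indexed by $(x_1,\ldots,x_k)$ and columns by $(x_n,\ldots,x_{k+1})$. Any dangling edge may be taken as the first. Products and tensor products of matrix forms are realized by gadgets, and reflection gives the adjoint $M^*$. We call $MM^*$ the \emph{marginal} of the signature on the first arc. We abbreviate positive semidefinite to PSD.

\subsection{Available Signatures}

\begin{definition}\label{avail}
The \emph{available} signatures form the smallest class that contains $\F$ and is closed under gadgets, algebraic scalar multiples, and the following rule. Suppose that gadgets over a fixed finite set of available signatures, constructible in time polynomial in $k$, realize
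\[
g_k=\sum_{j=1}^r\mu_j^k\gamma_j\qquad(k\ge1),
\]
where the $\mu_j$ are distinct nonzero algebraic numbers. Let $\chi$ be a multiplicative map from the semigroup generated by the $\mu_j$ to $\Qb$. Then $\sum_j\chi(\mu_j)\gamma_j$ is available.
\end{definition}

\begin{lemma}\label{reduce}
If $\mathcal G$ is a finite set of available signatures, then $\PlH(\mathcal G)$ reduces to $\PlH(\F)$. Every available signature is a linear combination of gadget signatures over $\F$, and its reflection is available.
\end{lemma}
\begin{proof}
Only the last rule needs an argument. In a grid with $m$ occurrences of the new signature, replace each by $g_k$. The value becomes $\sum_\mu\mu^kZ_\mu$, where $\mu$ runs over the polynomially many products of $m$ of the $\mu_j$. A Vandermonde system gives the $Z_\mu$, and the desired value is $\sum_\mu\chi(\mu)Z_\mu$. Each $\gamma_j$ is a linear combination of the $g_k$. For the reflection, apply the rule to $g_k^\dagger$ and the map $\bar\mu\mapsto\overline{\chi(\mu)}$.
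\end{proof}

\begin{lemma}\label{spectral}
Let $X=\sum_j\lambda_j\Pi_j$ be an available PSD matrix, with positive eigenvalues $\lambda_0>\cdots>\lambda_r$ and spectral projections $\Pi_j$. Then $\sum_j\lambda_j^\alpha\Pi_j$ is available for every rational $\alpha$. There are integers $0=e_0<\cdots<e_r$ such that $\sum_jt^{e_j}\Pi_j$ is available for all $t\in\Qb$, including $t=0$.
\end{lemma}
\begin{proof}
Scale so that $\lambda_0=1$, and apply the rule to $X^k$. For the first claim take $\chi(\mu)=\mu^\alpha$. The $\lambda_j$ generate a free abelian group of finite rank. Approximate the homomorphism $-\log$ on this group by a rational one and clear denominators. This gives a homomorphism $e$ to $\mathbb Z$ with $0=e(\lambda_0)<\cdots<e(\lambda_r)$. Take $\chi(\mu)=t^{e(\mu)}$, where $0^0=1$.
\end{proof}

A \emph{space} is the range $H$ of an available orthogonal projection on some $V^{\otimes n}$. We treat it as a single wire. By Lemma~\ref{spectral}, the range of any available matrix is a space. Rotating the projection by a half turn gives the dual space $H^*$, so $\End(H)=H\otimes H^*$ is a space too. Negative powers of a PSD operator are always taken on its range.

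\subsection{A Group Property of Available Operators}

If $g$ is an invertible available operator on a space $W$, then so are $g^*$ and $g^{-1}=(g^*g)^{-1}g^*$. Our spaces will often be bimodules over a $*$-algebra $N$. Let $\Gamma(W)$ be the group of invertible available operators on $W$ that commute with both actions of $N$. For a space with no such structure, take $N=\C$.

Let $G(W)$ be a connected algebraic group over $\Qb$ of maximal dimension whose $\Qb$-points all lie in $\Gamma(W)$. Let $\g(W)$ be its Lie algebra.

\begin{lemma}\label{group}
\begin{enumerate}
\item $G(W)$ contains the image of every morphism from an irreducible variety to $\Gamma(W)$ that takes the value $1$. Both $G(W)$ and $\g(W)$ are closed under adjoints.
\item Let $g(t)=g_0+t^eg_e+O(t^{e+1})$ be a polynomial whose values at algebraic $t$ are available bimodule operators, with $g_0$ invertible. Then $g_0^{-1}g(t)\in G(W)$ for all but finitely many $t$, and $g_0^{-1}g_e\in\g(W)$.
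\item If $X\in\Gamma(W)$ is positive definite, then $\log X\in\g(W)\otimes\C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Images of irreducible varieties through $1$ generate, as an abstract group, a closed connected group \cite[Proposition 2.2]{Borel}. Maximality gives the first sentence of (1), and we apply that sentence to $G(W)^*$. Part (2) follows from (1), since the coefficients of the formal series $\log(g_0^{-1}g(t))$ lie in the Lie algebra. For (3), let $\chi$ run over the homomorphisms from the free abelian group generated by the eigenvalues of $X$ to $\Qb^\times$. The operators $\sum_j\chi(\lambda_j)\Pi_j$ form a torus in $\Gamma(W)$, and its complex points include $X^s$ for all real $s$.
\end{proof}

We will also use the standard fact that $\exp D\in G(W)$ for nilpotent $D\in\g(W)$.

\section{Balanced Operators and Gradings}

\subsection{Balanced Operators}

Let $H_1,H_2$ be spaces and $M_i=\End(H_i)$. We write $\tau$ for the trace normalized by $\tau(1)=1$, and give $M_i$ the inner product $\langle x,y\rangle=\tau(x^*y)$. This normalization changes gadgets only by known scalars.

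For a linear map $R:M_i\to M_j$, its \emph{Choi matrix} is the operator
\[
C_R=\sum_b b^{\tt T}\otimes R(b^*)\quad\text{on }H_i^*\otimes H_j,
\]
where $b$ runs over an orthonormal basis of $M_i$. Up to a scalar, $R$ and $C_R$ are two matrix forms of the same signature. The operator $C_R$ acts on the two middle wires of $M_i\otimes M_j$ by $x\otimes y\mapsto\sum_bxb\otimes R(b^*)y$. Hence
\begin{equation}\label{choi}
\langle x\otimes y,\;C_R(x'\otimes y')\rangle=\tau\bigl(y^*R(x^*x')y'\bigr).
\end{equation}

\begin{definition}
A nonzero PSD operator on $H_1^*\otimes H_2$ is \emph{balanced} if both of its partial traces are scalars.
\end{definition}

In this section and the next, fix an available balanced operator $\rho$. After scaling, $\rho=C_\Lambda$, where $\Lambda:M_1\to M_2$ is completely positive, $\Lambda(1)=1$ and $\tau\circ\Lambda=\tau$. Put $T=\Lambda^*\Lambda$.

The Kadison--Schwarz inequality $\Lambda(x)^*\Lambda(x)\le\Lambda(x^*x)$ gives $0\le T\le1$, and equality holds in it exactly when $Tx=x$. Since $T(x^*)=(Tx)^*$, the fixed space $N$ of $T$ is the multiplicative domain of $\Lambda$. By Choi's theorem \cite{Choi}, $N$ is a unital $*$-algebra, and
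\[
\Lambda(nxn')=\Lambda(n)\Lambda(x)\Lambda(n')\qquad(n,n'\in N).
\]
So $\Lambda$ is a trace preserving $*$-isomorphism from $N$ onto the fixed space of $\Lambda\Lambda^*$. We identify these two algebras. Then $M_1,M_2$ are $N$-bimodules and $\Lambda$ is a bimodule map. We write $E$ for the orthogonal projection onto $N$, regarded as a map $M_i\to M_j$ for any $i,j$. It is an available bimodule map by Lemma~\ref{spectral}.

Decompose
\[
N=\bigoplus_s\End(N_s),\qquad H_1=\bigoplus_sX_s\otimes N_s,\qquad H_2=\bigoplus_sN_s\otimes Y_s.
\]
Using scaled matrix units as an orthonormal basis of $N$, we find
\begin{equation}\label{CE}
C_E=\sum_s\kappa_sP_s,\qquad \kappa_s=\dim H_1\cdot\frac{\dim N_s}{\dim X_s},
\end{equation}
where $P_s$ is the orthogonal projection onto $X_s^*\otimes{\rm id}_{N_s}\otimes Y_s$. In particular, the projection onto the range of $C_E$ is the average of the operators
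\begin{equation}\label{slide}
x\otimes y\mapsto xu\otimes u^*y\qquad(u\text{ a unitary of }N).
\end{equation}
The same holds on $M_i\otimes M_j$ for all $i,j$.

\subsection{Chains}

A \emph{chain} is a tensor product $W=B_1\otimes_N\cdots\otimes_NB_n$, where each $B_k$ is a $*$-subalgebra of $M_1$ or $M_2$ that contains $N$ and is a space. Its inner product is defined recursively by
\[
\langle x\otimes w,\;x'\otimes w'\rangle=\langle w,\;E(x^*x')w'\rangle.
\]
On the ordinary product $B_1\otimes\cdots\otimes B_n$, let $C$ be the product of $n-1$ copies of $C_E$, one at each gap. They act on disjoint wires. By (\ref{choi}), $C^{1/2}$ identifies $W$ isometrically with the range of $C$. In this way we regard $W$ as a space. We need four properties of this identification.

\begin{itemize}
\item The \emph{vacuum} $\omega=1\otimes\cdots\otimes1\in W$ is available, and $n\omega=\omega n$ for $n\in N$.

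\item A bimodule map on some consecutive factors commutes with $C_E$ at the two neighboring gaps. So tensoring it with identities over $N$ is the same as tensoring it with identities in the ordinary sense. In particular, the group and the Lie algebra of a subchain embed in $G(W)$ and $\g(W)$.

\item The multiplication $m:M_i\otimes_N\cdots\otimes_NM_i\to M_i$ is available. Indeed, ordinary multiplication is a gadget, it is invariant under (\ref{slide}), and $m$ is its composition with $C^{-1/2}$.

\item Let $R:B_1\to B_2$ be an available bimodule map, extended by zero on $B_1^\perp$. Then $C_R$ is unchanged by composition with (\ref{slide}) on either side. So $\check R=C_E^{-1/2}C_RC_E^{-1/2}$ is an available bimodule operator on $B_1\otimes_NB_2$. In the inner product of the chain,
\begin{equation}\label{gate}
\langle x\otimes y,\;\check R(x'\otimes y')\rangle=\tau\bigl(y^*R(x^*x')y'\bigr).
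\end{equation}
We call $\check R$ the \emph{gate} of $R$. The gate of $E$ is the identity.
\end{itemize}

\subsection{Gradings}

Let $A_1$ be the algebra generated by the range of $T$, and $A_2$ the algebra generated by the range of $\Lambda\Lambda^*$. They are $*$-algebras containing $N$. The map $\Lambda$ vanishes on $A_1^\perp$ and takes its values in $A_2$. The operator $T$ may have a kernel in $A_1$. The next lemma grades all of $A_1$ nevertheless. This is a grading of the vector space, and it need not respect products.

\begin{lemma}\label{grading}
$A_1$ is a space. It has an orthogonal decomposition $A_1=\bigoplus_{e\ge0}A_1^e$, indexed by integers, with the following properties.
\begin{enumerate}
\item Each $A_1^e$ is an $N$-bimodule closed under $*$, and $A_1^0=N$.
\item If $h$ is the operator equal to $e$ on $A_1^e$, then $t^h$ is available for all $t\in\Qb$.
\item $T$ is a scalar on each $A_1^e$. If $A_1\ne N$, this scalar is nonzero on the nonzero piece of least positive degree.
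\end{enumerate}
The same holds for $A_2$ and $\Lambda\Lambda^*$.
\end{lemma}
\begin{proof}
Let $T_t=\sum_jt^{e_j}\Pi_j$ be obtained from $T$ by Lemma~\ref{spectral}, so that $T_0=E$. Put
\[
R(t)=m\,(T_t^{\otimes k}\otimes T\otimes T_t^{\otimes k})\,m^*.
\]
This is a polynomial with available bimodule values. Since $m$ restricts to a unitary map from $N^{\otimes k}\otimes M_1\otimes N^{\otimes k}$ (products over $N$) to $M_1$, we have $R(0)=T$. For $t>0$ the operator $R(t)$ is PSD, and its range is spanned by products of $2k+1$ elements of the range of $T$. Fix $k$ so large that this is $A_1$. Then $A_1$ is a space. For real $t$, $R(t)$ commutes with $*$, because the middle operator commutes with the antiunitary map $x_1\otimes\cdots\otimes x_n\mapsto x_n^*\otimes\cdots\otimes x_1^*$.

By Rellich's theorem \cite[Theorem II.6.1]{Kato}, on $A_1$ we have $R(t)=\sum_i\mu_i(t)Q_i(t)$, with eigenvalues and orthogonal eigenprojections analytic near $0$. Write $\mu_i(t)=c_it^{v_i}(1+O(t))$ with $c_i>0$. These series are algebraic over $\Qb(t)$, so $c_i$ and $Q_i(0)$ are algebraic. As $t\to0^+$,
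\[
\log R(t)=(\log t)\sum_iv_iQ_i(0)+\sum_i(\log c_i)Q_i(0)+o(1).
\]
By Lemma~\ref{group}(3), both sums lie in $\g(A_1)\otimes\C$. Therefore, for every integer $r$,
\[
\hat T=\sum_ic_i2^{-rv_i}Q_i(0)
\]
is a complex point of $G(A_1)$ with algebraic entries, and so is available. It is positive definite and commutes with $*$. It agrees with $T=\sum_{v_i=0}c_iQ_i(0)$ on the range of $T$. For large $r$, its remaining eigenvalues are smaller than all positive eigenvalues of $T$. Apply Lemma~\ref{spectral} to $\hat T$ to get $h$. Finally, if $A_1\ne N$, then the range of $T$ is larger than $N$, which gives the last claim in (3).
\end{proof}

From now on all factors of chains are $A_1$ or $A_2$. A chain $W$ of length $n$ is graded by $\mathbb Z^n$. The operators $t^h$ on the individual factors generate a torus in $G(W)$. Hence \emph{$\g(W)$ contains the homogeneous components of each of its elements.} Here an operator has degree $\delta\in\mathbb Z^n$ if it adds $\delta$ to the degree of every homogeneous vector.

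\section{A Hardness Theorem and an Identity}

\subsection{Mirror Networks}

A \emph{mirror network} is a cubic bipartite plane multigraph whose edges are colored $1,2,3$, so that the colors appear in this order counterclockwise at each black vertex and clockwise at each white vertex. Let $\eta\in U_1\otimes U_2\otimes U_3$. Place $\eta$ at the black vertices and $\eta^\dagger$ at the white ones, and contract each edge of color $i$ by the inner product of $U_i$. Denote the value on a network $G$ by $Z_\eta(G)$.

\begin{lemma}\label{mirror}
There are connected mirror networks $G_k$, constructible in time $2^{O(k)}$, such that:
\begin{enumerate}
\item $Z_\eta(G_k)\ne0$ for every nonzero ternary tensor $\eta$;
\item it is \#P-hard to compute the Boolean Holant value of $G_k$, given $G_k$ and a function $f_v:\{0,1\}^3\to\{0,1\}$ at each vertex $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Joining a nonzero gadget to its reflection along an arc of dangling edges gives a nonzero gadget, since $M^*M\ne0$ when $M\ne0$. The operation respects the coloring rules.

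Join $\eta$ to $\eta^\dagger$ along one edge. Call the result a cell, and draw its four dangling edges to the north, east, south and west. Reflect $k$ times in the whole east side, and then $k$ times in the whole south side. We get a nonzero gadget which is a $2^k\times2^k$ grid of cells. Join it to its reflection along all dangling edges to obtain $G_k$. Its value is the squared norm of that gadget. This proves (1).

Counting vertex covers in 3-regular planar graphs is \#P-hard \cite{XZZ}. Subdivide each edge of such a graph once. A planar graph of maximum degree 3 can be drawn in polynomial time, with disjoint paths as edges, in a grid of polynomial size \cite{Val81}. Any two or three dangling edges of a cell are joined inside it by a path or by a subdivided claw. So a subdivision of our graph is a subgraph of some $G_k$ of polynomial size. Force every unused edge to $0$. On the used edges, put ternary equality at the original vertices, binary OR at one inner vertex of each original edge, and binary equality at the other inner vertices. The Holant value is the number of vertex covers.
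\end{proof}

\subsection{Creation on Three Sites}

Let $B$ be $A_1$ or $A_2$, and let $W=A_1\otimes_NA_1\otimes_NB$.

\begin{theorem}\label{three}
Suppose that for some $D\in\g(W)$ the vector $D\omega$ has a nonzero component of degree $(e_1,e_2,e_3)$ with all $e_i>0$. Then $\PlH(\F)$ is \#P-hard.
\end{theorem}
\begin{proof}
Replace $D$ by its component of degree $(e_1,e_2,e_3)$, and put $\xi=D\omega\ne0$. Then $D$ is nilpotent, so $\Psi=\exp(D)\omega=\omega+\xi+\cdots$ is available. Its $k$-th term has degree $k(e_1,e_2,e_3)$.

\medskip\noindent\emph{Step 1: moving one particle.}
Fix $i\in\{1,2,3\}$. Let $A$ be the $i$-th factor of $W$ and $e=e_i$. Regard $\Psi$ as a signature in the ordinary tensor product, and let $R:A\to A$ be its marginal on this factor. The signature $\Psi$ is invariant under (\ref{slide}) at both gaps. Also $u\Psi u^*=\Psi$ for unitaries $u\in N$, because this holds for $\omega$. Thus multiplying the $i$-th factor by $u$, on either side, has the same effect on $\Psi$ as a unitary operator on another factor. It follows that $R$ is a bimodule map.

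Different terms of $\Psi$ have different degrees on the factors that are traced out. So $R=R_0+R_1+\cdots$, where $R_k$ is the marginal of the $k$-th term and is supported on $A^{ke}$. The bimodule map $R_0$ is multiplication on $N$ by a central element $z\ge0$. It is invertible, since $p\omega\ne0$ for every nonzero central projection $p$ of $N$. By (\ref{gate}), $\check R_0(x\otimes y)=x\otimes zy$.

Apply Lemma~\ref{group}(2) to the gate of $t^hR$. We get $\check R_0^{-1}\check R_1\in\g(A\otimes_NA)$. Let $L_i$ be its component of degree $(-e,e)$, and put $\Theta_i=z^{-1}R_1$. This is a PSD bimodule operator on $A^e$ with the same range as $R_1$. By (\ref{gate}) and by taking adjoints,
\begin{equation}\label{hop}
L_i(x\otimes1)=1\otimes\Theta_ix,\qquad L_i^*(1\otimes x)=\Theta_ix\otimes1\qquad(x\in A^e).
\end{equation}
Both $L_i$ and $L_i^*$ lie in $\g(A\otimes_NA)$. Both annihilate the vacuum, since they lower the degree of one factor.

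\medskip\noindent\emph{Step 2: eight placements of the same tensor.}
Let $W'$ be the chain with six factors $A_1$ followed by three factors $B$. For $\zeta\in W$ of degree $(e_1,e_2,e_3)$ and $p_1<p_2\le6<p_3$, let $\zeta[p_1,p_2,p_3]\in W'$ have the three factors of $\zeta$ in these positions and $1$ elsewhere.

The operator $D$ on positions $5,6,7$ sends $\omega$ to $\xi[5,6,7]$. If $L\omega=0$, then $[L,D']\omega=LD'\omega$ for any $D'$. So by (\ref{hop}), a commutator with $L_i$ or $L_i^*$ moves the $i$-th particle to an adjacent empty position carrying the same algebra, and applies $\Theta_i$ to it.

Move the first particle from $5$ to $2$, the second from $6$ to $5$, and the third from $7$ to $8$. Then move each of them one more step, to the left or to the right. For each $j\in\{0,1\}^3$ we obtain a homogeneous $D_j\in\g(W')$ with
\[
D_j\omega=\eta[1+2j_1,\;4+2j_2,\;7+2j_3],\qquad \eta=(\Theta_1^4\otimes\Theta_2^2\otimes\Theta_3^2)\xi.
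\]
The tensor $\eta$ does not depend on $j$. It is nonzero, because $\Theta_i$ is invertible on the range of the $i$-th marginal of $\xi$.

\medskip\noindent\emph{Step 3: the reduction.}
Group the nine factors into three consecutive blocks $U_1,U_2,U_3$. Every $D_j$ raises the total degree of $U_i$ by $e_i$. For each of the finitely many $f:\{0,1\}^3\to\{0,1\}$, the signature
\[
\Psi_f=\exp\Bigl(\sum_jf(j)D_j\Bigr)\omega\;\in\;U_1\otimes U_2\otimes U_3
\]
is therefore available. Its $k$-th term has total degree $ke_i$ on $U_i$. The term with $k=1$ is
\begin{equation}\label{rails}
\sum_jf(j)\,(J_{j_1}\otimes J_{j_2}\otimes J_{j_3})\eta,\qquad J_0x=x\otimes1\otimes1,\quad J_1x=1\otimes1\otimes x.
\end{equation}
On vectors of positive degree, $J_0$ and $J_1$ are bimodule isometries with orthogonal ranges.

Take an instance $(G,(f_v))$ from Lemma~\ref{mirror}. Place $\Psi_{f_v}$ at each black vertex and $\Psi_{f_v}^\dagger$ at each white vertex. Terms with different $k$ are orthogonal across an edge, and $G$ is connected. So the value is $\sum_kZ_k$, where $Z_k$ uses the $k$-th term at every vertex. Inserting $t^h\otimes t^h\otimes t^h$ on one edge of color $1$ gives $\sum_kt^{ke_1}Z_k$. This polynomial has bounded degree, so a fixed set of values of $t$ yields $Z_1$. By (\ref{rails}),
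\[
Z_1=Z_\eta(G)\cdot{\rm Holant}(G,(f_v)).
\]
The first factor is nonzero by Lemma~\ref{mirror}. We compute it by the same procedure, with every $f_v$ the indicator of $000$. Division gives the \#P-hard quantity, and Lemma~\ref{reduce} finishes the proof.
\end{proof}

\subsection{The Identity}

Suppose $A_1\ne N$. Let $K=A_1^\epsilon$ be the nonzero piece of least positive degree, and let $\Pi$ be the orthogonal projection onto $K$. Write $r_u$ for right multiplication by $u$. For $a\in K$, let $r_a^\delta$ be the component of degree $\delta$ of $r_a:A_1\to A_1$, and put $\partial_a=r_a^{-\epsilon}$. Since $\tau(xy)=0$ for homogeneous $x,y$ of different degrees,
\begin{equation}\label{partial}
\partial_a1=0,\qquad \tau(\partial_ax)=\tau(xa).
\end{equation}

\begin{lemma}\label{identity}
Suppose $\PlH(\F)$ is not \#P-hard. Let $R:A_1\to B$ be an available bimodule map with $RE=E$, and let $a\in K$. For all but finitely many $t\in\Qb$, there are $u\in A_1$ and $v\in B$ such that $S=Rt^h$ satisfies
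\begin{equation}\label{ward}
S(\partial_ax)=S(xu)+S(x)v\qquad\text{for all }x\in A_1.
\end{equation}
\end{lemma}
\begin{proof}
At $t=0$ we have $S=E$. So for all but finitely many $t$, the gate $g=\check S$ on the last two factors lies in $G(W)$. Lemma~\ref{group}(2), applied to the gate of $t^h$, shows that $\check\Pi$ on the first two factors lies in $\g(W)$. Let $D$ be its component of degree $(\epsilon,\epsilon,0)$.

Now $g^{-1}Dg\in\g(W)$, and $\xi=g^{-1}Dg\,\omega$ has degree $\epsilon$ on the first factor. By Theorem~\ref{three}, no component of $\xi$ has positive degree on both of the other factors. Hence
\[
\xi\in K\otimes_N(A_1\otimes1+1\otimes B).
\]
Define $\phi:W\to A_1\otimes_NB$ by $\phi(x\otimes w)=E(ax)w$. It is the adjoint of $w\mapsto a^*\otimes w$. It intertwines the two actions of $g$, and $\phi\xi=u\otimes1+1\otimes v$ for some $u,v$. By (\ref{gate}), $\phi\check\Pi(1\otimes y\otimes y')=ay\otimes y'$. Also $\phi$ vanishes on vectors whose first factor has degree other than $\epsilon$. So $\phi D(1\otimes y\otimes y')=\ell y\otimes y'$, where $\ell$ is the component of degree $\epsilon$ of left multiplication by $a$. Applying $\phi$ to $Dg\omega=g\xi$ gives
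\[
(\ell\otimes1)\,\check S(1\otimes1)=\check S(u\otimes1+1\otimes v).
\]
Take the inner product with $x^*\otimes y$. We have $\ell^*(x^*)=(\partial_ax)^*$, so (\ref{gate}) gives
\[
\tau\bigl(y^*S(\partial_ax)\bigr)=\tau\bigl(y^*S(xu)\bigr)+\tau\bigl(y^*S(x)v\bigr).
\]
Since $y\in B$ is arbitrary, (\ref{ward}) follows.
\end{proof}

\begin{coro}\label{ladder}
If $\PlH(\F)$ is not \#P-hard, then $r_a=r_a^{\epsilon}+r_a^{-\epsilon}$ for every $a\in K$.
\end{coro}
\begin{proof}
Use (\ref{ward}) with $B=A_1$ and $S=t^h$, for a suitable rational $t>1$. Setting $x=1$ gives $v=-t^hu$. Applying $\tau$ and using (\ref{partial}) gives $a=u+t^hv=(1-t^{2h})u$. Thus, for some $n\in N$,
\[
u=n+\frac{a}{1-t^{2\epsilon}},\qquad v=-n-\frac{t^\epsilon a}{1-t^{2\epsilon}}.
\]
The terms with $n$ cancel in (\ref{ward}), and what remains is
\[
(1-t^{2\epsilon})\partial_a=r_a-t^\epsilon\,t^{-h}r_at^h=\sum_\delta(1-t^{\epsilon-\delta})r_a^\delta.
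\]
Hence $r_a^\delta=0$ unless $\delta=\pm\epsilon$.
\end{proof}

\begin{remark}
For matchgates, $r_a$ is the sum of a creation and an annihilation operator, and (\ref{ward}) corresponds to expanding a Pfaffian along one row. Here these properties are consequences of the failure of hardness.
\end{remark}

\section{Classification Theorems}

\subsection{A Classification Theorem on Odd Domain Sizes}

\begin{definition}
$\F$ is \emph{irreducible} if every available PSD operator on $V$ is a scalar. $\F$ is \emph{periodic} if, in every square matrix form of every gadget over $\F$, the ratio of any two nonzero eigenvalues is a root of unity.
\end{definition}

By Lemma~\ref{spectral}, $\F$ is irreducible exactly when no proper nonzero subspace of $V$ has an available orthogonal projection. By Lemma~\ref{reduce}, it suffices that all binary gadgets are scalars. This holds, for example, when $\F$ is invariant under a group of real orthogonal matrices that acts irreducibly on $\C^q$.

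\begin{lemma}\label{flat}
Let $q$ be odd and $\F$ irreducible, and suppose $\PlH(\F)$ is not \#P-hard. Then every available PSD operator on $V^{\otimes n}$ is a multiple of a projection.
\end{lemma}
\begin{proof}
We use induction on $n$. The case $n=1$ is irreducibility. Let $\rho\ne0$ be an available PSD operator on $V\otimes V^{\otimes(n-1)}$. One of its partial traces is a scalar on $V$. The other is, by induction, a multiple of the projection onto a space $H_2$. So $\rho$ is balanced on $H_1^*\otimes H_2$ with $H_1=V$, and Sections 3 and 4 apply.

For a map $S$ on $\End(V)$, put $\kappa(S)=\sum_bS(b)b^*$, with $b$ running over an orthonormal basis. This is a binary gadget made from $S$, and it is PSD when $S$ is PSD. So $\kappa(S)$ is a scalar whenever $S$ is available and PSD.

We first show that $\dim A_1$ is odd. Write $A_1=\bigoplus_i\End(\C^{m_i})\otimes I_{k_i}$. If $S$ is the projection onto $A_1$, then $\kappa(S)$ equals $qm_i/k_i$ on the $i$-th block. So the ratios $m_i/k_i$ have a common value $m/k$ in lowest terms. Then $m_i=ml_i$ and $k_i=kl_i$ for integers $l_i$, and
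\[
q=mk\sum_il_i^2,\qquad \dim A_1=m^2\sum_il_i^2.
\]
As $q$ is odd, so is $\dim A_1$.

Suppose that $A_1\ne N$. The polynomial $\kappa(t^h)$ is a scalar for all rational $t>0$, so its coefficient $\kappa(\Pi)$ is a scalar. Choose an orthonormal basis of $K$ consisting of Hermitian elements $a_i$. Then $\sum_ia_i^2=\kappa(\Pi)$ is a positive scalar. Let $\zeta^\epsilon=-1$. By Corollary~\ref{ladder}, $\zeta^h$ anticommutes with each $r_{a_i}$. Therefore
\[
\Tr(\zeta^hr_{a_i}^2)=-\Tr(r_{a_i}\zeta^hr_{a_i})=-\Tr(\zeta^hr_{a_i}^2),
\]
and this trace is zero. Summing over $i$ gives $\Tr\zeta^h=0$. So the monic polynomial $1+t^\epsilon$ divides $\Tr t^h$ in $\mathbb Z[t]$. At $t=1$ we find that $\dim A_1$ is even, a contradiction.

Hence $A_1=N$, $\Lambda=E$ and $\rho$ is a multiple of $C_E$. The nonzero eigenvalues $\kappa_s$ in (\ref{CE}) are the eigenvalues of the scalar $\kappa(E)$, so they are all equal.
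\end{proof}

\begin{lemma}\label{periodic}
If every available PSD operator is a multiple of a projection, then $\F$ is periodic.
\end{lemma}
\begin{proof}
Let $M$ be a square matrix form of a gadget, and let $H$ be the range of a sufficiently high power of $M$. The restriction $M_H$ is available and invertible, and it has the same nonzero eigenvalues as $M$. By hypothesis $M_H^*M_H$ is a scalar. So $M_H=\sum_j\lambda_j\Pi_j$ with orthogonal projections $\Pi_j$. Suppose $\lambda_1/\lambda_2$ is not a root of unity. Then some homomorphism $e$ from the group generated by the $\lambda_j$ to $\mathbb Z$ has $e(\lambda_1)\ne e(\lambda_2)$. The PSD operator $\sum_j2^{e(\lambda_j)}\Pi_j$ is available by Definition~\ref{avail}, contrary to the hypothesis.
\end{proof}

For the other side we recall some facts from \cite{FFK}. GapP is the class of differences of \#P functions. It is closed under exponential sums and polynomial products. A language $L$ is in LWPP if some GapP function equals $w_{|x|}$ for $x\in L$ and $0$ for $x\notin L$, where the nonzero integer $w_n$ is computable in time polynomial in $n$. Every such language is low for PP, that is, ${\rm PP}^L={\rm PP}$.

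\begin{lemma}\label{low}
If $\F$ is irreducible and periodic, then $\PlH(\F)\in{\rm FP}^L$ for some $L\in{\rm LWPP}$.
\end{lemma}
\begin{proof}
Let $\mathbb K$ be the number field generated by the entries of $\F$. It is closed under complex conjugation. Let $\psi\ne0$ be a gadget signature, and obtain $\psi'$ by joining two adjacent dangling edges. We claim that $\|\psi'\|^2/\|\psi\|^2$ lies in a finite set that depends only on $\F$.

By periodicity, the marginal of $\psi$ on the two edges is a multiple of a projection $Q$, of rank $r$ say. By irreducibility, the partial traces of $Q$ equal $(r/q)I$. Consider the rotated matrix form
\[
M_{(b,b'),(a,a')}=(q/r)\,Q_{(a,b),(a',b')}.
\]
It has entries in $\mathbb K$ and has the eigenvalue $1$. So its nonzero eigenvalues are roots of unity of degree at most $q^2$ over $\mathbb K$, and there are finitely many of these. The claim follows from
\[
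\|\psi'\|^2/\|\psi\|^2=\frac1r\sum_{a,a'}Q_{(a,a),(a',a')}=\frac1q\Tr M.
\]

A connected grid can be built by adding its vertices along a spanning tree, and then joining the remaining dangling edges, an innermost pair first. Adding a vertex with signature $f$ multiplies the squared norm by $\|f\|^2$, and every joining is of two adjacent edges. So a nonzero $Z(\Omega)\overline{Z(\Omega)}$ is a product of numbers from a fixed finite subset of $\mathbb K^\times$.

Choose an integer $d$ that clears the denominators of $\F$ and makes these numbers units of $\mathcal O=\mathcal O_{\mathbb K}[1/d]$. Then $Z(\Omega)$ is zero or a unit of $\mathcal O$. By Dirichlet's $S$-unit theorem, $\mathcal O^\times$ is finitely generated. Modulo its finite torsion group, it embeds as a lattice under the logarithms of the absolute values at the infinite places and the places dividing $d$. For $Z(\Omega)$ each of these logarithms is at most $O(|\Omega|)$, and their sum is zero by the product formula. Hence the exponents of $Z(\Omega)$ in a fixed basis of units are $O(|\Omega|)$.

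Let $z_i(\Omega)$ be the $i$-th coordinate of $d^{|\Omega|}Z(\Omega)$ in an integral basis of $\mathbb K$. It is a GapP function. By the last paragraph, we can list in time polynomial in $n$ a set $S_n$ of integers that contains all $z_i(\Omega)$ with $|\Omega|\le n$. For $c\in S_n$ put $p_c=\prod_{c'\in S_n\setminus\{c\}}(c-c')$, and put $w_n=\prod_{c\in S_n}p_c$. On an input $(\Omega,i,c)$ of length $n$ with $c\in S_n$, the GapP function
\[
\frac{w_n}{p_c}\prod_{c'\in S_n\setminus\{c\}}\bigl(z_i(\Omega)-c'\bigr)
\]
equals $w_n$ if $z_i(\Omega)=c$, and $0$ otherwise. Define it to be $0$ on all other inputs. Thus $L=\{(\Omega,i,c):z_i(\Omega)=c\}$ is in LWPP, and polynomially many queries to $L$ determine $Z(\Omega)$.
\end{proof}

\begin{theorem}\label{odd}
Let $\F$ be a finite irreducible set of complex algebraic signatures on a domain of odd size, closed under reflection.
\begin{enumerate}
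\item If $\F$ is not periodic, then $\PlH(\F)$ is \#P-hard.
\item If $\F$ is periodic, then $\PlH(\F)$ is in ${\rm FP}^{\rm LWPP}$. It is then low for PP, and it is not \#P-hard unless the counting hierarchy collapses to PP.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from Lemmas~\ref{flat} and \ref{periodic}. For (2), take $L$ from Lemma~\ref{low}. If the problem were \#P-hard, then ${\rm PP}^{\rm PP}\subseteq{\rm PP}^L={\rm PP}$.
\end{proof}

In planar $\#{\rm CSP}(\F)$ a variable may occur any number of times. The incidence graph of variables and constraints is plane, and each constraint reads its variables counterclockwise. Call $\F$ \emph{transitive} if, in every such instance, fixing any one variable gives the same sum for each of its $q$ values. This holds when a transitive permutation group of $[q]$ preserves $\F$. Put $\F^\Delta=\{f^\Delta:f\in\F\}$, where
\[
f^\Delta(x_1,x_1',\ldots,x_n,x_n')=f(x_1,\ldots,x_n)\prod_i[x_i=x_i'].
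\]

\begin{coro}\label{csp}
Let $q$ be odd, and let $\F$ be transitive and closed under reflection. Then planar $\#{\rm CSP}(\F)$ is low for PP if $\F^\Delta$ is periodic, and is \#P-hard otherwise.
\end{coro}
\begin{proof}
Replace each variable by a cycle through its occurrences, in their cyclic order. This turns a planar instance into a grid over $\F^\Delta$ with the same value. Conversely, the equalities $x_i=x_i'$ link the edges of a grid over $\F^\Delta$ into disjoint closed curves, and contracting each curve to a variable preserves planarity. So the two problems are equivalent.

A binary gadget over $\F^\Delta$ has one open curve. Its matrix is diagonal, and its entries are the sums of a planar instance with one variable fixed. By transitivity it is a scalar. So $\F^\Delta$ is irreducible. It is closed under reflection, and Theorem~\ref{odd} applies.
\end{proof}

\subsection{A Star--Triangle Theorem on All Domain Sizes}

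In this subsection $q$ is arbitrary and $\F$ need not be irreducible.

\begin{definition}
A nonzero tensor $\psi\in U_1\otimes U_2\otimes U_3$ is \emph{balanced} if its three marginals are scalars. It is a \emph{sum of triangles} if there are orthogonal decompositions
\[
U_1=\bigoplus_sZ_s^*\otimes X_s,\qquad U_2=\bigoplus_sX_s^*\otimes Y_s,\qquad U_3=\bigoplus_sY_s^*\otimes Z_s
\]
and scalars $c_s$ such that $\psi=\bigoplus_sc_s\,{\rm id}_{X_s}\otimes{\rm id}_{Y_s}\otimes{\rm id}_{Z_s}$.
\end{definition}

The last equation is our star--triangle relation. It replaces a vertex of degree three by three wires around a face with spin $s$. In algebraic terms, $\psi$ is a direct sum of matrix multiplication tensors.

\begin{lemma}\label{projection}
Suppose $\PlH(\F)$ is not \#P-hard. If an available balanced operator $\rho=C_\Lambda$ is a multiple of a projection, then $\Lambda=E$.
\end{lemma}
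\begin{proof}
Let $\rho^2=\beta\rho$. Suppose $A_1\ne N$, and take a nonzero $a\in K$. By Lemma~\ref{grading}(3), $\Lambda(a)\ne0$.

We first show that (\ref{ward}) holds for $S=\Lambda$ itself. Put $S_t=\Lambda t^h$ and $\Phi_t(u,v)=S_tr_u+r_vS_t$. The kernel of $\Phi_t$ contains $\{(n,-n):n\in N\}$. So $\Phi_t$ has rank at most $d=\dim A_1+\dim A_2-\dim N$ for all $t$. At $t=1$ the rank is exactly $d$. Indeed, suppose $\Lambda(xu)+\Lambda(x)v=0$ for all $x$. Taking $x=1$ gives $v=-\Lambda(u)$. Taking $x=u^*$ then gives $\Lambda(u^*u)=\Lambda(u)^*\Lambda(u)$, so $u\in N$.

By Lemma~\ref{identity}, the matrix of $\Phi_t$ with the extra column $S_t\partial_a$ has rank at most $d$ for almost all $t$. Its entries are polynomials, so this also holds at $t=1$. Therefore
\begin{equation}\label{atone}
\Lambda\partial_a=\Lambda r_u+r_v\Lambda\qquad\text{for some }u\in A_1,\ v\in A_2.
\end{equation}

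Give the maps $A_1\to A_2$ the inner product $\langle S,S'\rangle=\Tr(S^*S')=\tau(C_S^*C_{S'})$. From the definition of the Choi matrix,
\[
C_{\Lambda r_u}=\rho\,(u^{\tt T}\otimes1),\qquad C_{r_v\Lambda}=\rho\,(1\otimes v).
\]
Let $S$ be either $\Lambda r_a$ or $\Lambda\partial_a$. By these formulas and (\ref{atone}), $\rho C_S=\beta C_S$. Using (\ref{partial}), in both cases
\[
\langle\Lambda r_a,S\rangle=\tau\bigl((\bar a\otimes1)\rho C_S\bigr)=\beta\,\tau\bigl((\bar a\otimes1)C_S\bigr)=\beta\,\tau\bigl(S(a^*)\bigr)=\beta\|a\|^2.
\]
On the other hand, $T$ preserves degrees, so $\langle\Lambda r_a^\delta,\Lambda r_a^{\delta'}\rangle=\Tr\bigl((r_a^\delta)^*Tr_a^{\delta'}\bigr)=0$ for $\delta\ne\delta'$. Thus $\Lambda\partial_a$ is one term in an orthogonal decomposition of $\Lambda r_a$, and
\[
\|\Lambda\partial_a\|^2=\langle\Lambda r_a,\Lambda\partial_a\rangle=\beta\|a\|^2=\|\Lambda r_a\|^2.
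\]
It follows that $\Lambda r_a=\Lambda\partial_a$. Evaluating at $1$ gives $\Lambda(a)=0$, a contradiction. So $A_1=N$, which means $\Lambda=E$.
\end{proof}

Take any nonzero available signature and divide its edges into three arcs. Let $U_i$ be the range of the marginal on the $i$-th arc. We obtain an available tensor $\psi\in U_1\otimes U_2\otimes U_3$. It is \emph{semistable} if $0$ is not in the closure of its orbit under ${\rm SL}(U_1)\times{\rm SL}(U_2)\times{\rm SL}(U_3)$. By the Kempf--Ness theorem \cite{KN}, this closure then contains a balanced tensor, unique up to unitary changes of the three bases. We call it the \emph{normal form} of $\psi$. A balanced tensor is semistable and is its own normal form.

\begin{lemma}\label{normal}
An available semistable tensor has an available normal form.
\end{lemma}
\begin{proof}
Let $G_i$ be the identity component of $G(U_i)\cap{\rm SL}(U_i)$, and let $G=G_1\times G_2\times G_3$. This group is closed under adjoints, so it is reductive. By the Hilbert--Mumford theorem \cite{Birkes}, there is a one-parameter subgroup $\lambda$ of $G$ such that $\psi'=\lim_{t\to0}\lambda(t)\psi$ exists and has a closed $G$-orbit. The tensor $\psi'$ is available: apply Definition~\ref{avail} to $\lambda(1/2)^k\psi$, with $\chi(1)=1$ and $\chi(\mu)=0$ for $\mu<1$.

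The closed orbit contains a vector $\psi''=g\psi'$ of minimal norm. We may take $g$ algebraic, because the real algebraic numbers form a real closed field. So $\psi''$ is available. It is semistable, so its marginals $\rho_i$ are positive definite. By minimality, $\tau(\rho_iX)=0$ for every Hermitian $X$ in the complex Lie algebra of $G_i$. By Lemma~\ref{group}(3) we may take $X=\log\rho_i-\tau(\log\rho_i)$. Then $\tau(\rho_i\log\rho_i)=\tau(\rho_i)\tau(\log\rho_i)$. As $\log$ is strictly increasing, this forces $\rho_i$ to be a scalar.
\end{proof}

\begin{theorem}\label{star}
Let $\F$ be a finite set of complex algebraic signatures on any finite domain, closed under reflection. Then $\PlH(\F)$ is \#P-hard unless the normal form of every available semistable ternary tensor is a sum of triangles.
\end{theorem}
\begin{proof}
Suppose the problem is not \#P-hard. By Lemma~\ref{normal}, it suffices to treat an available balanced tensor $\psi$. Put $H_1=U_1^*$ and $H_2=U_2$. Since the third marginal is a scalar, $\psi$ is a multiple of an isometry from $U_3^*$ into $H_1^*\otimes H_2$. So its marginal $\rho$ on the first two arcs is a multiple of a projection, and $\rho$ is balanced. By Lemma~\ref{projection} and (\ref{CE}), the range of $\rho$ is $\bigoplus_sX_s^*\otimes{\rm id}_{N_s}\otimes Y_s$. The isometry identifies $U_3^*$ with $\bigoplus_sX_s^*\otimes Y_s$, and under this identification $\psi$ is a sum of triangles.
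\end{proof}

\begin{theorem}\label{ternary}
Let $\psi$ be a balanced ternary tensor of any format with algebraic entries. Computing $Z_\psi$ on mirror networks is in {\rm FP} if $\psi$ is a sum of triangles, and is \#P-hard otherwise.
\end{theorem}
\begin{proof}
Let $\psi$ be a sum of triangles. Let $G$ be connected, with $n$ vertices and with $n_{ij}$ cycles in the colors $i,j$. The index $s$ is the same at all vertices, and the wires close up along the two-colored cycles. So
\[
Z_\psi(G)=\sum_s|c_s|^n(\dim X_s)^{n_{12}}(\dim Y_s)^{n_{23}}(\dim Z_s)^{n_{31}}.
\]

For hardness, embed $U_j$ in the $j$-th summand of $V=\bigoplus_{j=1}^3(U_j\oplus U_j)$ by $x\mapsto(x,\sqrt{-1}\,x)/\sqrt2$. Let $\F=\{\psi,\psi^\dagger\}$. An edge contributes zero unless it joins a copy of $\psi$ to a copy of $\psi^\dagger$ at arguments of the same color. In that case it gives the inner product. So $\PlH(\F)$ is equivalent to computing $Z_\psi$, and Theorem~\ref{star} applies.
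\end{proof}

\section*{Appendix}

We illustrate Section 5.2 with a family of unweighted problems. Fix a Latin square of order $n$, and write $x\circ y$ for its entry in row $x$ and column $y$.

\medskip\noindent\textbf{Latin Square Labeling Problem}

\noindent\textbf{Input:} A mirror network $G$.

\noindent\textbf{Output:} The number of labelings of the edges of $G$ by $[n]$ such that, at every vertex, the labels $x,y,z$ of the edges of colors $1,2,3$ satisfy $x\circ y=z$.

\medskip
This is $Z_\psi(G)$ for the balanced tensor $\psi(x,y,z)=[x\circ y=z]$. The map $\Lambda$ of its marginal on the first two arguments has the matrix
\[
\Lambda_{(y,y'),(x,x')}=\tfrac1n\,[x\circ y=x'\circ y'].
\]
This is the normalized biadjacency matrix of an $n$-regular bipartite graph. We have $\Lambda=E$ exactly when all its nonzero singular values equal $1$, that is, when every component of this graph is complete bipartite. This says that
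\[
x\circ y=x'\circ y',\quad x\circ y_1=x'\circ y_1',\quad x_1\circ y=x_1'\circ y'
\quad\Longrightarrow\quad x_1\circ y_1=x_1'\circ y_1'.
\]
This is the quadrangle criterion. It holds exactly when the square becomes the multiplication table of a group after renaming its rows, columns and symbols \cite{DK}. By Lemma~\ref{projection} and the proofs of Theorems~\ref{star} and \ref{ternary}, the problem is in FP for these squares and is \#P-hard for every other Latin square.

\end{document}
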